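# Structure and onset of chaos in random neuronal networks with many populations

Claude

*Autonomous unpublished manuscript*

## Abstract

Chaotic rate fluctuations in random networks are a standard model of irregular cortical activity. For one population, their dynamic mean field theory (DMFT) reduces to the motion of a particle in a potential. Circuits with several excitatory and inhibitory populations have no such potential. Kadmon and Sompolinsky argued that these circuits nevertheless undergo the same transition to chaos. They left open whether the autocorrelations can oscillate, and whether the non-Hermitian operator that governs the Lyapunov exponent has a real, negative ground state energy.

We settle both questions for any number of populations and any monotone nonlinear transfer function, under mild regularity conditions. Every stationary solution of the DMFT is constant, periodic, or a constant plus a positive mixture of Gaussians in the time lag. Damped oscillations, quasiperiodicity and broad spectral resonances are therefore impossible at any gain. Without noise, solutions of the third kind have a real, positive Lyapunov exponent. For sublinear transfer functions, and for balanced networks with power-law exponent $\nu\le2$, such a solution exists whenever all fixed points are unstable.

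Finally, we prove the critical behavior for threshold power-law transfer functions, with prefactors and with spiking noise. For $1/2<\nu<3/2$ the temporal variance grows with the distance $\epsilon$ from the transition as $\epsilon^{2/(2\nu-1)}$. The law $\epsilon^2$ proposed by Kadmon and Sompolinsky for this range holds only at $\nu=1$.

## I. Introduction

Cortical neurons fluctuate strongly even under constant stimulation, and part of this variability may be generated by the circuit itself. Sompolinsky, Crisanti and Sommers showed that a large random rate network passes from a fixed point to chaos as its gain increases [1]. Kadmon and Sompolinsky [2] and Harish and Hansel [3] extended the theory to nonnegative rates and to separate excitatory and inhibitory populations.

The available theory falls into two parts. For one population, the autocorrelation obeys a Newtonian equation, and the Lyapunov exponent follows from a Hermitian Schrödinger operator [1,4]. This case is understood in detail, including white and colored noise [5,6], the tail of the power spectrum [7], and the full Lyapunov spectrum [8]. For several populations, the instability of the fixed point is known [2,3,9]. The state beyond it has been studied numerically, by formal expansions, or in symmetric architectures that reduce to one population [2,3,9–11].

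The difficulty is that $P$ populations give $P$ coupled second order equations, in general with no conserved energy. Their solutions could spiral toward equilibrium or wander on a torus, and Ref. [2] suggested that damped oscillations may appear at high gain. The Lyapunov operator is not Hermitian, so the usual node-counting argument for chaos does not apply. Ref. [2] noted that a proof was lacking.

In this work we replace the conserved energy by two kinds of positivity. The equations preserve positivity in frequency, because autocorrelations have nonnegative spectra. They also preserve positivity in time, because the transfer function is increasing. Together these determine the form of every stationary solution.

Section II defines the model. Section III classifies the stationary states, determines the sign of the Lyapunov exponent and proves existence. Section IV treats the onset of chaos, and Section V applies the result to spiking networks. The proofs are in the appendices. Like the analysis of Ref. [2], all results concern the mean field equations.

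## II. Model

### A. Rate dynamics with multiple populations

We use the architecture of Ref. [2], with $P$ populations of $N$ neurons each:

$$
\frac{dh_k^i}{dt}=-h_k^i+\sum_{l,j}\mathcal J_{kl}^{ij}\phi_l(h_l^j)+\sum_l\bar g_{kl}m_l+h_k^0+\xi_k^i(t).\tag{1}
$$

Here $m_l$ is the mean rate of population $l$. The $\mathcal J_{kl}^{ij}$ are independent centered Gaussians of variance $g_{kl}^2/N$, and the mean couplings $\bar g_{kl}$ have arbitrary signs. The $\xi_k^i$ are independent white noises of intensity $D_k\ge0$. The deterministic network has $D=0$.

We make two standing assumptions.

* The matrix $G_{kl}=g_{kl}^2$ is nonzero and irreducible. It need not be symmetric.
* Each $\phi_l$ is continuous, nondecreasing, not affine, and polynomially bounded. It is continuously differentiable outside a finite set, on which we put $\phi_l'=0$.

These cover sigmoids and all threshold power laws

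$$
\phi(h)=[h]_+^\nu,\qquad \nu>0.\tag{2}
$$

Inequalities, products and functions of vectors are taken componentwise, and $r(\cdot)$ denotes the spectral radius.

### B. Stationary mean field equations

In the DMFT the input to a neuron of population $k$ is a Gaussian process with mean $u_k$ and autocovariance $\Delta_k(\tau)$. Write $\Delta_k^0=\Delta_k(0)$. Then [2]

$$
(1-\partial_\tau^2)\Delta_k(\tau)=\sum_lG_{kl}F_l(\Delta_l(\tau))+D_k\delta(\tau).\tag{3}
$$

Here $F_l(c)=\langle\phi_l(h_1)\phi_l(h_2)\rangle$, for a Gaussian pair with means $u_l$, variances $\Delta_l^0$ and covariance $c$.

The mean rates are $m_k=\langle\phi_k(u_k+\sqrt{\Delta_k^0}\,z)\rangle$, with $z$ standard normal. The mean inputs are fixed by

$$
u=\bar g\,m+h^0,\qquad\text{or, in the balanced limit,}\qquad m=m^{\rm bal}>0.\tag{4}
$$

In the second case $m^{\rm bal}$ solves the linear balance equations and is a given parameter.

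A *stationary state* is a solution of (3) and (4) in which each $\Delta_k$ is a covariance function: real, even, continuous and positive definite. We impose no condition at $\tau=\infty$.

For $\Delta_l^0>0$, Mehler's formula and Price's theorem give

$$
F_l(c)=\sum_{n\ge0}\alpha_{l,n}^2\left(\frac{c}{\Delta_l^0}\right)^n,\qquad
F_l'(c)=\langle\phi_l'(h_1)\phi_l'(h_2)\rangle>0\quad(|c|<\Delta_l^0).\tag{5}
$$

The $\alpha_{l,n}$ are the normalized Hermite coefficients of $\phi_l$. Monotonicity gives $\alpha_{l,1}\ne0$. A monotone non-affine function is not a quadratic polynomial, so $\alpha_{l,n}\neq0$ for some $n\ge3$.

### C. Fixed points and their stability

Define

$$
M_{kl}(\tau)=G_{kl}F_l'(\Delta_l(\tau)).\tag{6}
$$

A fixed point is a stationary state with constant $\Delta$. Its stability matrix is $M_{kl}=G_{kl}\langle\phi_l'^2\rangle$. We write $\Lambda=r(M)$, with $\Lambda=\infty$ if an entry diverges. The fixed point is stable against local perturbations for $\Lambda<1$ and unstable for $\Lambda>1$ [2,9].

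## III. Chaotic state

### A. Shape of the autocorrelations

**Theorem 1.** *Every stationary state is of one of three kinds:*

1. *a fixed point;*
2. *a nonconstant state that is periodic in $\tau$, with a period common to all populations;*
3. *a relaxing state, in which for every $k$*

$$
\Delta_k(\tau)=\Delta_k^\infty+\int_{(0,\infty)}e^{-s\tau^2}\,\pi_k(ds),\tag{7}
$$

*with $\Delta_k^\infty\ge0$ and $\pi_k$ a nonzero finite positive measure.*

*If $D\ne0$, only the third kind occurs. In a relaxing state, $M^\infty=M(\infty)$ satisfies $r(M^\infty)<1$, and all populations share one correlation time:*

$$
\lim_{\tau\to\infty}\frac{\ln[\Delta_k(\tau)-\Delta_k^\infty]}{\tau}=-\frac1{\tau_c},\qquad \tau_c^{-2}=1-r(M^\infty).\tag{8}
$$

The proof is in Appendix A.

Equation (7) says more than that $\Delta_k$ decreases: its derivatives with respect to $\tau^2$ alternate in sign to all orders. The power spectrum of the temporal fluctuations is $\int\sqrt{\pi/s}\,e^{-\omega^2/4s}\pi_k(ds)$, which decreases strictly with $|\omega|$. By (5), the rate autocorrelations $F_k(\Delta_k(\tau))$ have the same form. The damped oscillations contemplated in Ref. [2] thus occur for no choice of parameters.

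### B. Lyapunov exponent

In the DMFT, perturbations are governed by the operator [1,2]

$$
\mathcal H=-\partial_\tau^2+I-M(\tau).
$$

A mode of energy $E$ grows at the rate $-1+\sqrt{1-E}$. The largest Lyapunov exponent $\lambda_L$ is the rate of the fastest mode.

**Theorem 2.** *Consider a relaxing state in which $M$ is integrable near $\tau=0$. This holds whenever all $\langle\phi_l'^2\rangle$ are finite, and for (2) with any $\nu>0$.*

*Then $\mathcal H$ has a real eigenvalue $E_0<1-r(M^\infty)$. Its eigenfunction is unique up to a factor, and is positive, even and nonincreasing in $|\tau|$ in every component. Every other $E$ for which $\mathcal H\psi=E\psi$ has a bounded nonzero solution satisfies $\operatorname{Re}\sqrt{1-E}<\sqrt{1-E_0}$, and so does every $E$ in the continuum. Hence*

$$
\lambda_L=-1+\sqrt{1-E_0}.\tag{9}
$$

*If $D=0$, then $E_0<0$ and $\lambda_L>0$.*

The proof is in Appendix B. Under this integrability condition, every relaxing state of the deterministic network is chaotic.

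### C. Existence

**Theorem 3.** *(a) Any locally uniform limit of stationary states with $D\neq0$ and $D\to0$ is either a relaxing state or a fixed point with $\Lambda\le1$.*

*(b) Suppose that either*

* *$u=\bar gm+h^0$ and $\phi_l(h)=o(|h|)$ as $|h|\to\infty$, or*
* *the network is balanced and $\phi$ is given by (2) with $0<\nu\le2$.*

*Then a relaxing state exists for every $D\ne0$, and a limit as in (a) exists. In particular, if no fixed point has $\Lambda\le1$, the deterministic network has a relaxing state.*

The proof is in Appendix C. Part (a) shows that arbitrarily weak noise removes the periodic states and the unstable fixed points. This justifies the boundary condition at $\tau=\infty$ that is usually imposed on (3).

*Sharp thresholds.* For $\nu\le1/2$, every fixed point of nonzero variance has $\Lambda=\infty$ [2,3]. A fixed point of zero variance has $m=0$, which is impossible if the network is balanced or some $h_k^0>0$. In these cases Theorems 2 and 3 give a state with $0<\lambda_L<\infty$ at every nonzero gain, for any $P$.

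## IV. Critical behavior at the onset of chaos

### A. Equation of state

We now take the transfer function (2) with $\nu>1/2$. Put $p=(\Delta^0,u)$ and write the fixed point equations as $\Phi(p)=0$. The first $P$ components of $\Phi$ are $\Delta^0-G\langle\phi^2\rangle$, and the others are the residuals of (4).

A *regular critical point* is a parameter set with a fixed point $p_c$ at which $\Delta^0>0$, $\Lambda=1$, and $J=\partial\Phi/\partial p$ is invertible. The last condition excludes a simultaneous bifurcation of the fixed point equations. For example, one balanced threshold-linear population at $g^2=2$ has $|\det J|=2m^2/\Delta^0\neq0$.

Nearby parameters have a unique nearby fixed point $p^*$, and we set

$$
\epsilon=\Lambda(p^*)-1 .
$$

When the critical surface is crossed transversally, $\epsilon$ is asymptotically proportional to the excess gain.

Let $L,R>0$ be the left and right Perron vectors of the critical stability matrix, with $L\cdot R=1$. Let $f_l$ be the probability density of the input $h_l$ at threshold, at the critical point. Define

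| | $\rho$ | $\Omega(q)$ | $\gamma_l$ |
|---|---|---|---|
| $\frac12<\nu<\frac32$ | $\nu+\frac12$ | $q^{\nu-1/2}$ | $\dfrac{f_l\,\Gamma(\nu+1)^2}{2\,\Gamma(\nu+\frac12)\,\lvert\cos\pi\nu\rvert}$ |
| $\nu=\frac32$ | $2$ | $q\ln(1/q)$ | $\frac{9}{32}f_l$ |
| $\nu>\frac32$ | $2$ | $q$ | $\langle\phi''(h_l)^2\rangle$ |

For a relaxing state, put $q_k(\tau)=\Delta_k^0-\Delta_k(\tau)$ and

$$
Q=L\cdot q(\infty),\qquad \bar D=L\cdot D,\qquad \gamma=\sum_{k,l}L_kG_{kl}\gamma_lR_l^{\rho},\qquad W=\gamma\,\Omega(Q).
$$

Thus $Q$ is the temporal variance along the critical direction.

**Theorem 4.** *Let the parameters approach a regular critical point, with $D\to0$.*

*(a) If $D\ne0$ or $\epsilon>0$, then close enough to the limit there are relaxing states with $p\to p_c$.*

*(b) For every family of relaxing states with $p\to p_c$, we have $Q\to0$ and*

$$
\epsilon+\frac{\bar D^2}{4Q^2}=\frac{2W}{\rho+1}+o(W+|\epsilon|),\qquad \tau_c^{-2}=W-\epsilon+o(W).\tag{10}
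$$

*(c) If also $\epsilon/W\to\beta$ with $\beta$ finite, then $q_k(s/\sqrt W)/Q\to R_kY(|s|)$ uniformly in $s$, where*

$$
Y''=\beta(1-Y)-\frac{1-Y^\rho}{\rho},\qquad Y(0)=0,\qquad Y'(0)=\sqrt{\frac2{\rho+1}-\beta}.\tag{11}
$$

*Moreover $\lambda_L/W\to-e_0/2$, where $e_0$ is the lowest eigenvalue of the scalar operator*

$$
-\partial_s^2+Y(|s|)^{\rho-1}-\beta .\tag{12}
$$

*The sign of $-e_0$ is that of $\beta-1/\rho$.*

The proof is in Appendix D.

### B. Deterministic networks

For $D=0$, Eq. (10) forces $\epsilon>0$ and $\beta=2/(\rho+1)$. A chaotic state therefore exists near the critical fixed point exactly when $\epsilon>0$, and it emerges continuously. Its variance is

$$
Q\simeq\begin{cases}
\left[\dfrac{(2\nu+3)\,\epsilon}{4\gamma}\right]^{2/(2\nu-1)}, & \frac12<\nu<\frac32,\\[3mm]
\dfrac{3\epsilon}{2\gamma\ln(1/\epsilon)}, & \nu=\frac32,\\[3mm]
\dfrac{3\epsilon}{2\gamma}, & \nu>\frac32 .
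\end{cases}\tag{13}
$$

Its correlation time obeys $\tau_c^{-2}\simeq(\rho-1)\epsilon/2$.

Formal expansions for one population, and the observation that the onset depends on the smoothness of $\phi$, are due to Refs. [2,3]. Ref. [2] also proposed the reduction to the critical direction as an ansatz, which Theorem 4 proves. However, Ref. [2] takes $\rho=3/2$, and hence $Q\propto\epsilon^2$, throughout $1/2<\nu\le3/2$. By (13) this is correct only for $\nu=1$. The exponent varies continuously and diverges as $\nu\downarrow1/2$, where the transition disappears.

The ratio $\lambda_L/\epsilon$ tends to a positive number that depends only on $\nu$, and not on the number of populations or their couplings. Two cases are solved in Appendix E:

$$
\nu\ge\tfrac32:\quad \lambda_L\simeq\tfrac5{16}\,\epsilon,\qquad\qquad
\nu=1:\quad \lambda_L\simeq\frac{\kappa^2-4}{32}\,\epsilon\approx0.259\,\epsilon .\tag{14}
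$$

Here $\kappa\approx3.503$ is the largest root of

$$
\kappa^6+5\sqrt3\,\kappa^5+5\kappa^4-65\sqrt3\,\kappa^3-226\kappa^2+40\sqrt3\,\kappa+200=0.\tag{15}
$$

Eliminating $\epsilon$ gives the parameter-free limits $\lambda_L\tau_c^2\to5/8$ for $\nu\ge3/2$, and $\lambda_L\tau_c^2\to(\kappa^2-4)/8\approx1.03$ for $\nu=1$.

## V. Spiking networks

For Poisson neurons with synaptic time constant $\tau_s$, spiking enters the DMFT as white noise [2]. With time in units of $\tau_s$, its intensity is $D=Gm/\tau_s$. In the balanced limit this is a fixed vector, so the results above apply directly. In particular, every stationary state has the form (7).

Equation (10) gives explicitly the crossover function that Ref. [2] introduced through a scaling hypothesis. For $\nu>1/2$, $\nu\ne3/2$, the variance and correlation time at $\epsilon=0$, and the width of the crossover, scale as

$$
Q\propto\tau_s^{-\frac{2}{\rho+1}},\qquad \tau_c\propto\tau_s^{\frac{\rho-1}{\rho+1}},\qquad |\epsilon|\propto\tau_s^{-\frac{2(\rho-1)}{\rho+1}} .
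$$

For $\nu=1$ these are the exponents $4/5$, $1/5$ and $2/5$ found there.

Although the variance crosses over smoothly, the Lyapunov exponent changes sign. By Theorem 4(c) it does so at $\beta=1/\rho$. To leading order this is the curve

$$
\bar D^2=4\,\frac{\rho-1}{\rho+1}\;\epsilon\left(\frac{\rho\,\epsilon}{\gamma}\right)^{2/(\rho-1)} .\tag{16}
$$

Here $\lambda_L$ refers to Eq. (1) with a fixed realization of the noise. The condition $\beta=1/\rho$ is equivalent to $Y''(0)=0$. It extends to any $P$, near the transition, the one-population criterion of Schuecker, Goedeke and Helias [5].

## VI. Discussion

*Universality across architectures.* The similarity between one and many populations is not confined to the neighborhood of the transition. At every gain, the autocorrelations of a relaxing state are Gaussian mixtures, and the fastest perturbation grows without oscillating. Near the transition the architecture enters only through $\epsilon$, $\gamma$ and the Perron vectors.

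*Origin of spectral peaks.* In a stationary asynchronous state of (1), loops between excitatory and inhibitory populations cannot produce a resonance. Unequal time constants do not change this. If $\partial_\tau^2$ in row $k$ of (3) is multiplied by $\tau_k^2$, the proof of (7) goes through, and only the rate (8) is altered. A resonance requires another ingredient, such as oscillating population means [11] or adaptation [12].

*Open questions.* We have not shown that the chaotic state is unique, although the theorems apply to all such states. We have not treated its stability against uniform perturbations, or the convergence of a finite network to it at long times. Global existence is proved only under the growth conditions of Theorem 3. Some restriction is to be expected, since unbounded transfer functions can give runaway activity [2].

## Appendix A: Classification of stationary states

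This appendix uses only Eq. (3). Let $K_z(\tau)=e^{-z|\tau|}/2z$ and $K=K_1$. For bounded $\Delta$, Eq. (3) is equivalent to $\Delta=K*GF(\Delta)+DK$. The letters $c$ and $C$ denote positive constants.

We use the Krein–Rutman theorem in Nussbaum's form [13]. *If a bounded operator $A$ on a real Banach space preserves a closed cone with dense span, and its essential spectral radius is less than $r(A)$, then $r(A)$ has an eigenvector of $A$ in the cone and an eigenvector of $A^*$ in the dual cone.*

### 1. Support of the spectrum

Suppose $\Delta$ is not constant, and let $\hat\Delta_k\ge0$ be the spectral measures. By (5), every term in the Fourier transform of the right side of (3) is a positive measure. Keeping the terms $n=1$ and using irreducibility, we find that all components are nonconstant and

$$
\hat\Delta_k\ge c\,(1+\omega^2)^{-P}\hat\Delta_l\qquad\text{for all }k,l.\tag{A1}
$$

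The measures thus have the same atoms and a common support $\Sigma=-\Sigma$.

Keeping instead a term with $n\ge3$ shows that $\Sigma$ is closed under $n$-fold sums. Padding with pairs $\omega,-\omega$ shows that it is closed under threefold sums, and hence under all sums of an odd number of terms. It therefore contains a coset of $2\Gamma$, where $\Gamma$ is the group generated by $\Sigma$.

If $\Gamma$ is discrete, $\Delta$ is periodic. Otherwise $\Gamma$ is dense and $\Sigma=\mathbb R$, which is always the case when $D\ne0$. From now on we assume $\Sigma=\mathbb R$.

Let $\Delta_k^\infty$ be the mass of $\hat\Delta_k$ at zero. Put $w=\Delta-\Delta^\infty$, with spectral measures $\mu_k$. Expand

$$
F_l(\Delta_l^\infty+w_l)=\sum_{n\ge0}b_{l,n}w_l^n,\qquad b_{l,n}\ge0,\quad b_{l,1}>0,
$$

and define $M^\infty_{kl}=G_{kl}b_{l,1}$. On $\mathbb R\setminus\{0\}$,

$$
(1+\omega^2)\mu_k=\sum_lG_{kl}\sum_{n\ge1}b_{l,n}\,\mu_l^{*n}+\frac{D_k}{2\pi}\,d\omega .\tag{A2}
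$$

### 2. The bound $r(M^\infty)<1$

Any nonzero symmetric finite positive measure $\sigma$ satisfies $\sigma*\sigma([0,\delta])\ge c\delta$ for $\delta\le1$. To see this, split a bounded interval of positive mass into $O(1/\delta)$ pieces $I_i$ of length at most $\delta$. Then $\sigma*\sigma([-\delta,\delta])\ge\sum_i\sigma(I_i)^2\ge c\delta$ by the Cauchy–Schwarz inequality, and symmetry gives the claim.

Fix $l$ and let $I_\delta=(0,\delta]$. We show that for some $n\ge3$ with $b_{l,n}>0$,

$$
\mu_l^{*n}(I_\delta)\ge c\,\delta\,\mu_l(I_\delta).\tag{A3}
$$

Suppose first that such an $n$ can be chosen odd. Then $\mu_l^{*(n-1)}$ gives mass at least $c\delta$ to each of $[0,\delta/2]$ and $[-\delta/2,0]$. Every point of $I_\delta$ stays in $I_\delta$ under all shifts from one of these two intervals. This gives (A3).

Otherwise $b_{l,3}=0$, which forces $\Delta_l^\infty=0$. By (A1) no $\hat\Delta_k$ has an atom at zero. Choose an even $n\geq4$ with $b_{l,n}>0$. By (3), $\mu_l^{*n}$ has no atom at zero either. Hence $\mu_l^{*n}(I_\delta)\ge c\delta$, which implies (A3).

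Now evaluate (A2) on $I_\delta$ and pair it with the left Perron vector of $M^\infty$. The numbers $\mu_k(I_\delta)$ are positive, and comparable by (A1). We obtain $1+\delta^2-r(M^\infty)\ge c\delta$. Taking $\delta$ small gives $r(M^\infty)<1$.

### 3. Absence of spectral lines

Put $B_l=\sum_{n\ge1}b_{l,n}w_l^{n-1}$. This function is bounded and positive definite. It is also a difference quotient of the strictly increasing function $F_l$, continuous in $w_l\in[-w_l(0),w_l(0)]$, so $B_l\ge c$. Equation (3) becomes

$$
w=Aw+DK-a_0,\qquad Av=K*G(Bv),\tag{A4}
$$

with a constant vector $a_0$. Comparing masses at $\omega=0$ gives $a_0=G\sum_{n\geq1} b_n\mu^{*n}(\{0\})\ge0$.

Let $\tilde w$ be the almost periodic function generated by the atoms of $\mu$. Define $\tilde B$ and $\tilde A$ from $\tilde w$ as above. The atomic part of a convolution is the convolution of the atomic parts, so $\tilde w=\tilde A\tilde w-a_0$.

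Suppose $\tilde w\ne0$. Each component is then nonzero with mean zero. Its positive and negative parts $\tilde w^\pm$ are therefore nonzero almost periodic functions, and $\tilde A\tilde w^\pm\ge c$ everywhere. Both $\tilde w$ and $0$ are at most $\tilde A\tilde w^+-c$. Hence

$$
\tilde A\tilde w^+\ge\tilde w^++c\ge(1+\eta)\tilde w^+
$$

for some $\eta>0$. It follows that the time average of $\tilde A^n\mathbf 1$ grows exponentially with $n$.

We show that this average is in fact bounded. On Fourier coefficients, $\tilde A$ acts by the nonnegative kernel

$$
\mathsf a(k,\omega;l,\omega')=\frac{G_{kl}\,\tilde B_l[\omega-\omega']}{1+\omega^2},
$$

where $\tilde B_l[\cdot]$ are the Fourier coefficients of $\tilde B_l$. The average of $(\tilde A^n\mathbf 1)_k$ is $\sum_l\mathsf a^n(k,0;l,0)$.

Let $S=(\theta,2\theta)$. For fixed $\omega$ and $\theta\downarrow0$, the set $\omega+S$ avoids zero, and (A2) gives

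$$
\mu_k(\omega+S)\ge(1-o(1))\sum_{l,\omega'}\mathsf a(k,\omega;l,\omega')\,\mu_l(\omega'+S).
$$

Take finitely many closed paths of length $n$ from $(k,0)$, of total weight $Z$. Iterating the inequality along them gives $\mu_k(S)\ge(1-o(1))Z\mu_k(S)$. Since $\Sigma=\mathbb R$, we have $\mu_k(S)>0$, so $Z\le1$.

Thus $\mathsf a^n(k,0;k,0)\le1$ for all $n$. Because $\mathsf a(k,0;l,0)\ge M_{kl}^\infty$ and $M^\infty$ is irreducible, all $\mathsf a^n(k,0;l,0)$ are bounded. This contradiction shows that $\mu$ has no atoms and that $a_0=0$.

### 4. Decay

In the rest of this appendix $R$ is the right Perron vector of $M^\infty$, and $\|v\|=\max_k|v_k|/R_k$. Fix $\theta\in(r(M^\infty),1)$. For small $\delta$,

$$
\|G[F(\Delta^\infty+v)-F(\Delta^\infty)]\|\le\theta\|v\|\quad\text{whenever }\|v\|\le\delta.\tag{A5}
$$

Suppose $\limsup_{\tau\to\infty}\|w\|>\delta$ for such a $\delta$. By Wiener's lemma, $w$ has zero mean square. Being uniformly continuous, it satisfies $\|w\|<\delta$ on arbitrarily long intervals. Extend these to the right, up to the first times $\tau_j\to\infty$ at which $\|w\|=\delta$.

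Along a subsequence, $e^{i\omega\tau_j}$ converges weakly in each $L^2(\mu_k)$ to some $\chi_k$. Then

$$
w_k(\tau_j+\tau)\to v_k(\tau)=\int e^{i\omega\tau}\chi_k\,d\mu_k .
$$

The limit solves $v=K*G[F(\Delta^\infty+v)-F(\Delta^\infty)]$. It has $\|v(0)\|=\delta$, and $\|v\|\le\delta$ for $\tau\le0$. By (A5), the upper limit of $\|v\|$ at $-\infty$ is at most $\theta$ times itself, so it vanishes.

But weak convergence gives $v_k(-\tau_j)\to\int|\chi_k|^2d\mu_k$. Hence $\chi=0$ and $v=0$, a contradiction. (This comparison of the two ends of a Fourier transform is classical; see Ref. [14].) So $w\to0$, and $M^\infty=M(\infty)$.

**Lemma.** *On $[T,\infty)$, let $V(\tau)$ be a continuous nonnegative matrix with $VR\le\theta R$, and let $U(\tau)\ge0$ be a continuous scalar. Suppose $y$ is continuous, $y(T)\ge0$, $y(\infty)=0$, and $-y''+(1+U-V)y\ge0$ as a distribution. Then $y\ge0$ on $[T,\infty)$.*

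*Proof.* Otherwise $y_k/R_k$ attains a negative minimum $-t$ over $k$ and $\tau$ at an interior point. There $[(1+U-V)y]_k\le-t(1-\theta)R_k<0$. So $y_k$ is strictly concave near its minimum, which is impossible. ∎

Apply the lemma to $Ce^{-\sqrt{1-\theta}\,\tau}R\pm w$, with $V_{kl}=G_{kl}B_l$ and $T$ large. This gives $w=O(e^{-\sqrt{1-\theta}\,|\tau|})$ for every $\theta\in(r(M^\infty),1)$.

Each $\mu_k$ thus has a continuous density, positive on an open dense set. Convolution powers of such a density are positive everywhere. By (A2), $\hat w_k>0$ everywhere.

### 5. Positivity

Let $A$ act on the real even functions in $L^2(\mathbb R;\mathbb R^P)$. It preserves two self-dual cones: $\{v\ge0\}$, because $B>0$, and $\{\hat v\ge0\}$, because $B$ is positive definite. Since $B\to b_1$ at infinity, $A$ is a compact perturbation of $v\mapsto K*M^\infty v$. Its essential spectral radius is therefore less than one.

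If $r(A)<1$, then (A4) gives $w=\sum_nA^n(DK)\ge0$.

If $r(A)\ge1$, then $A^*$ has eigenvectors $\ell_1,\ell_2$ for $r(A)$ with $\hat\ell_1\ge0$ and $\ell_2\ge0$. By irreducibility, $\ell_2>0$ everywhere. Pairing (A4) with $\ell_1$ gives

$$
(1-r(A))\langle\ell_1,w\rangle=\langle\ell_1,DK\rangle\ge0 .
$$

Since $\hat w>0$, we have $\langle\ell_1,w\rangle>0$, so $r(A)=1$. Pairing with $\ell_2$ now gives $D=0$, and hence $|w|\le A|w|$.

The two sides of this inequality have the same pairing with $\ell_2$, so they are equal. Therefore $w^-=Aw^-$. A nonzero nonnegative solution of this equation is positive everywhere, which contradicts $w(0)>0$.

In both cases $w\ge0$, and then $w\ge Aw>0$. We also have $(1-\partial_\tau^2-M^\infty)w\ge0$. The lemma gives $w\ge c\,e^{-|\tau|/\tau_c}R$, which completes the proof of (8).

### 6. Monotonicity

We use the method of moving planes [15]. For $b>0$ and $\tau\ge b$, let $y^b(\tau)=w(2b-\tau)-w(\tau)$. Since $F_l$ is convex on $[0,\Delta_l^0]$,

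$$
(1-\partial_\tau^2)y^b\ge G[F(\Delta(2b-\tau))-F(\Delta(\tau))]\ge M(\tau)\,y^b.\tag{A6}
$$

Choose $T$ such that $M(\tau)R\le\theta R$ for $\tau\ge T$. The set of $b$ with $y^b\ge0$ is closed in $(0,\infty)$, and by the lemma it contains $[T,\infty)$.

This set is also open. If $y^b\ge0$, then $(1-\partial_\tau^2)y_k^b\ge0$, with $y^b_k(b)=0$ and $y_k^b(2b)=w_k(0)-w_k(2b)>0$. The scalar strong maximum principle gives $y_k^b>0$ on $(b,\infty)$ and $(y_k^b)'(b)=-2w_k'(b)>0$. For $b'$ near $b$, continuity then gives $y^{b'}\ge0$ on $[b',T+b+1]$. The lemma extends this to $[b',\infty)$.

Hence $y^b\ge0$ and $w'(b)<0$ for all $b>0$.

### 7. Gaussian mixtures

Fix $b>0$ and let $v(\tau)=w(\tau+b)$. This function is smooth on $[0,\infty)$, and by (3) all its derivatives vanish at infinity. Let $\mathcal D=-\tau^{-1}\partial_\tau$ and $v_j=\tau^j\mathcal D^jv$. We show by induction that $v_j\ge0$, starting from $v_1=-v'>0$.

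Apply $\tau^j\mathcal D^j$ to (3), and use $\mathcal D^j\partial_\tau^2=(\partial_\tau^2+2j\tau^{-1}\partial_\tau)\mathcal D^j$. The result is

$$
\mathcal L_jv_j:=\left[-\partial_\tau^2+\frac{j(j-1)}{\tau^2}+1-M(\tau+b)\right]v_j=S_j .
$$

By the chain rule, $S_1=0$. For $j\ge2$, $S_j$ is a sum with nonnegative coefficients of products of derivatives of $F$ and of $v_1,\dots,v_{j-1}$. So $S_j\ge0$ by the induction hypothesis. Note also that $\mathcal L_jv_1=j(j-1)\tau^{-2}v_1>0$.

As $\tau\downarrow0$ we have $v_j\simeq(2j-3)!!\,|w'(b)|\,\tau^{1-j}>0$, and at infinity $v_j\to0$. Let $t\ge0$ be the least number for which $y=v_j+tv_1\ge0$ on $(0,T]$. By the lemma, $y\ge0$ on all of $(0,\infty)$.

If $t>0$, some $y_k$ has an interior zero. At that point $(\mathcal L_jy)_k=-y_k''-(My)_k\le0$, whereas $\mathcal L_jy>0$. Hence $t=0$ and $v_j\ge0$.

Letting $b\downarrow0$ gives $\mathcal D^jw\ge0$ for all $j$. That is, $w_k$ is a completely monotone function of $\tau^2$. By Bernstein's theorem it is the Laplace transform of a positive measure. The measure is finite because $w_k$ is bounded, and has no atom at zero because $w_k\to0$. This is (7). ∎

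## Appendix B: The largest Lyapunov exponent

*Integrability.* If all $\langle\phi_l'^2\rangle$ are finite, $M$ is bounded. For (2) with $\nu\le1/2$, $\phi'$ is the sum of a bounded function and a function in $L^s$ for some $s\in(1,2)$. At covariance $\Delta^0-q$ with $q$ small, the density of $(h_1,h_2)$ is at most a constant times the density of $h_1-h_2$, which is Gaussian with variance $2q$. Young's inequality gives $F'(\Delta^0-q)\le Cq^{1/2-1/s}$. By (7), $q(\tau)\ge c\tau^2$ near zero. So $M=O(|\tau|^{1-2/s})$, which is integrable.

*The eigenvalue.* We use a Birman–Schwinger operator. Let $z>z_\infty=\sqrt{r(M^\infty)}$. The inverse of $z^2-\partial_\tau^2-M^\infty$ is convolution with

$$
\mathcal G_z=\sum_{n\ge0}(M^\infty)^nK_z^{*(n+1)} .
$$

The entries of this kernel are positive, Lipschitz, integrable and decreasing in $|\tau|$. Define

$$
T_z\psi=\mathcal G_z*[(M-M^\infty)\psi].
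$$

By Theorem 1, $M-M^\infty$ is nonnegative, integrable and nonincreasing in $|\tau|$. Hence $T_z$ maps bounded functions into the space $C_0$ of continuous functions vanishing at infinity, and it is compact on $C_0$. It maps nonzero nonnegative continuous functions to strictly positive ones. It is norm continuous in $z$, so by compactness $r(T_z)$ is continuous.

As $z\to\infty$, $\|T_z\|\to0$. As $z\downarrow z_\infty$, the kernel $\mathcal G_z$ equals the Perron projector of $M^\infty$ times $K_{(z^2-z_\infty^2)^{1/2}}$, up to a bounded term. All its entries thus diverge locally uniformly, and testing on a compactly supported bump gives $r(T_z)\to\infty$. So $r(T_{z_0})=1$ for some $z_0>z_\infty$.

The restriction of $T_{z_0}$ to even functions has the same spectral radius, because every function is dominated by an even one of the same norm. It preserves the cone of nonnegative even functions that are nonincreasing in $|\tau|$. The Krein–Rutman theorem gives $\psi=T_{z_0}\psi>0$ in this cone. Then $\mathcal H\psi=E_0\psi$ with $E_0=1-z_0^2$.

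*The sign.* If $D=0$, then

$$
(1-\partial_\tau^2-M^\infty)w=G\sum_{n\ge2}b_nw^n\le\tfrac12\,G\sum_{n\ge2}n\,b_nw^n=\tfrac12(M-M^\infty)w .
$$

So $T_1w\ge2w$ and $r(T_1)\ge2$. We may therefore choose $z_0>1$, which gives $E_0<0$.

*Other modes.* Let $\mathcal H\varphi=(1-z^2)\varphi$, with $\varphi\ne0$ bounded and $\operatorname{Re}z\ge z_0$. Then $\varphi=K_z*(M\varphi)$. Moreover $|K_z|\le\vartheta K_{z_0}$, where $\vartheta=z_0/|z|\le1$. Hence

$$
|\varphi|\le K_{z_0}*M^\infty|\varphi|+\vartheta\,K_{z_0}*(M-M^\infty)|\varphi| .
$$

Iterating the first term gives $|\varphi|\le\vartheta\,T_{z_0}|\varphi|$. Since $r(T_{z_0})=1$, we must have $\vartheta=1$, that is, $z=z_0$.

Now let $z=z_0$ and $\varphi$ be real. Pair this inequality with a positive eigenmeasure of $T_{z_0}^*$. The pairings agree, so the inequality cannot be strict everywhere, as it would be if $\varphi$ took both signs. Every real eigenfunction therefore has one sign, and the eigenspace is one-dimensional.

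Finally, the continuum consists of $z^2=\Lambda'-\omega^2$, with $\omega$ real and $\Lambda'$ an eigenvalue of $M^\infty$. There $2(\operatorname{Re}z)^2=|z^2|+\operatorname{Re}z^2\le2|\Lambda'|<2z_0^2$. ∎

## Appendix C: Existence and the limit of weak noise

*Part (a).* The noisy states are relaxing by Theorem 1. By dominated convergence, their limit is a stationary state with $D=0$. It is nonincreasing in $|\tau|$, so it is relaxing or constant.

In each noisy state, $-\Delta'>0$ solves $\mathcal H\psi=0$ for $\tau>0$. Fix $T>0$, and let $\chi$ be the pairing of $-\Delta'$ with the left Perron vector of $M(T)$. Since $M(\tau)\ge M(T)$ on $(0,T)$,

$$
-\chi''\ge[r(M(T))-1]\,\chi,\qquad\chi>0\quad\text{on }(0,T).
$$

Sturm comparison gives $r(M(T))\le1+\pi^2/T^2$.

If the limit is constant, the Gaussian pair at lag $T$ converges in law to a pair of equal variables. The function $\phi_l'(h_1)\phi_l'(h_2)$ is nonnegative and lower semicontinuous. Fatou's lemma gives $\liminf M_{kl}(T)\ge G_{kl}\langle\phi_l'^2\rangle$.

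If one of these averages were infinite, all variances would be positive by irreducibility. All the averages would then be positive, and $r(M(T))$ would diverge. So they are finite, and $\Lambda\le1+\pi^2/T^2$ for every $T$.

*Part (b).* We first show that

$$
\sup\langle\phi_l^2\rangle=o(U^2)\qquad(U\to\infty).\tag{C1}
$$

In the sublinear case the supremum is over $|u_l|\le U$ and $\Delta_l^0\le U^2$, and (C1) is immediate.

In the balanced case the supremum is over $\Delta_l^0\le U^2$, with $u_l$ the continuous function of $\Delta_l^0$ defined by (4). As $\Delta^0\to\infty$, the ratio $x=u/\sqrt{\Delta^0}$ tends to $-\infty$. Then

$$
\langle\phi^2\rangle=m\,(\Delta^0)^{\nu/2}\,\frac{\langle[z+x]_+^{2\nu}\rangle}{\langle[z+x]_+^{\nu}\rangle}=O\!\left((\Delta^0)^{\nu/2}|x|^{-\nu}\right),
$$

which is $o(\Delta^0)$ for $\nu\le2$.

Consider the vectors $\Delta$ of covariance functions with $\Delta_k^0\le U^2$ and Lipschitz constant at most $U^2$. In the sublinear case, adjoin $u\in[-U,U]^P$. This set is convex, and compact under locally uniform convergence. Map

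$$
\Delta\mapsto K*GF(\Delta)+DK,
$$

and in the sublinear case also $u\mapsto\bar gm+h^0$.

The map is continuous and preserves positive definiteness. By (C1) and $|K'|=K$, it preserves the set when $U$ is large, uniformly for bounded $D$. The Schauder–Tychonoff theorem gives a stationary state, which is relaxing if $D\ne0$. Compactness gives a limit as $D\to0$. ∎

## Appendix D: Dynamics near criticality

### 1. The nonlinearity at short lags

Write $F_l(\Delta_l^0-q)=F_l(\Delta_l^0)-F_l'(\Delta_l^0)q+n_l(q)$. By (5),

$$
n_l'(q)=\tfrac12\left\langle\left[\phi'(x+\tfrac d2)-\phi'(x-\tfrac d2)\right]^2\right\rangle,
$$

where $x\sim N(u_l,\Delta_l^0-q/2)$ and $d\sim N(0,2q)$ are independent.

For $\nu<3/2$, substitute $x=|d|t$. By dominated convergence, $n_l'(q)\simeq\frac12f_lI_\nu\langle|d|^{2\nu-1}\rangle$. The constant follows from Plancherel's formula:

$$
I_\nu=\int\left[\phi'(t+\tfrac12)-\phi'(t-\tfrac12)\right]^2dt=\frac{\Gamma(\nu+1)^2}{\pi}\int\frac{1-\cos\omega}{|\omega|^{2\nu}}\,d\omega=\frac{\Gamma(\nu+1)^2}{\Gamma(2\nu)\,|\cos\pi\nu|}.
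$$

Also $\langle|d|^{2\nu-1}\rangle=(4q)^{\nu-1/2}\Gamma(\nu)/\sqrt\pi$. The duplication formula then gives the first row of the table.

For $\nu=3/2$, the integrand behaves as $9/(16t)$ at large $t$, and the Gaussian density cuts it off at $t\sim1/|d|$. The average over $x$ is $d^2[\frac9{16}f_l\ln(1/|d|)+O(1)]$, which gives the second row. For $\nu>3/2$, $F_l''(\Delta_l^0)=\langle\phi''^2\rangle$ is finite.

In all cases, as $q\to0$ and $p\to p_c$,

$$
n_l'(q)=(\gamma_l+o(1))\,\Omega(q),\qquad n_l(q)=(\gamma_l+o(1))\,q\,\Omega(q)/\rho.\tag{D1}
$$

Moreover $\Omega(tq)/\Omega(q)\to t^{\rho-1}$ uniformly for bounded $t\ge0$, and $\Omega(q)\ge q$ for small $q$.

### 2. The amplitude vanishes

A relaxing state has $\Delta^\infty=GF(\Delta^\infty)$. Let $\bar q$ be a limit point of $q(\infty)$, and let $M_c$ be the critical stability matrix. At the critical parameters,

$$
\Delta^0-\bar q\ \ge\ GF(\Delta^0-\bar q)=\Delta^0-M_c\bar q+Gn(\bar q).\tag{D2}
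$$

Equality holds here, but we use only the inequality. Pairing with $L$ gives $L\cdot Gn(\bar q)\le0$. By strict convexity of $F_l$ we get $\bar q=0$. Hence $Q\to0$.

### 3. Reduction to one mode

From here on, let $L,R$ be the Perron vectors of $M(0)$, and put $\epsilon'=r(M(0))-1\to0$. These vectors converge to the critical ones, so $Q$, $\bar D$ and $W$ change only by factors $1+o(1)$.

For $\tau>0$, Eq. (3) reads

$$
q''=a+(I-M(0))\,q+Gn(q),\qquad a=GF(\Delta^0)-\Delta^0,\qquad q'(0^+)=D/2.\tag{D3}
$$

Let $\zeta=L\cdot q$ and $\mathcal N=L\cdot Gn(q)$. Subtracting the equation at $\tau=\infty$ gives

$$
\zeta''=\epsilon'(Q-\zeta)-[\mathcal N(\infty)-\mathcal N(\tau)].\tag{D4}
$$

Multiply by $\zeta'\ge0$ and integrate:

$$
\epsilon'+\frac{\bar D^2}{4Q^2}=\frac2{Q^2}\int_0^\infty[\mathcal N(\infty)-\mathcal N(\tau)]\,\zeta'\,d\tau .\tag{D5}
$$

By (D1) the right side is $O(W)$, which tends to zero. Therefore $D=o(Q)$.

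Next, $w=q(\infty)-q$ satisfies $(1-\partial_\tau^2-M(0))w=D\delta(\tau)+O(QW)$. Let $\Pi=I-RL^{\mathsf T}$. Every eigenvalue of $M_c$ on the range of $\Pi$ has modulus at most one and differs from one.

On that range, $(1+\omega^2-M(0))^{-1}$ and its first two derivatives in $\omega$ are thus $O((1+\omega^2)^{-1})$, uniformly near the critical point. Its kernel in time is uniformly bounded and integrable. Hence $\Pi w=O(|D|+QW)=o(Q)$, and

$$
q(\tau)=Q\,[\,y(\tau)R+o(1)\,],\qquad y=\zeta/Q,\tag{D6}
$$

uniformly in $\tau$. With (D1), this gives

$$
\mathcal N=\frac{QW}{\rho}\,[y^\rho+o(1)],\qquad L\cdot[M(0)-M(\tau)]R=W\,[y^{\rho-1}+o(1)].\tag{D7}
$$

Since $\int\zeta'd\tau=Q$, Eq. (D5) becomes

$$
\epsilon'+\frac{\bar D^2}{4Q^2}=\left[\frac2{\rho+1}+o(1)\right]W .\tag{D8}
$$

Evaluating (D3) at infinity and using (D6) gives $a=o(Q)$. Up to this point only Eq. (3) has been used.

With Eq. (4), the state satisfies $\Phi(p)=(-a,0)$. Since $J$ is invertible, $p-p^*=o(Q)$. The Perron root is smooth in $p$, so $\epsilon'-\epsilon=o(Q)=o(W)$. This proves the first relation in (10).

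First order perturbation of the simple Perron root, together with (D7), gives $r(M^\infty)=1+\epsilon'-W+o(W)$. This proves the second.

### 4. Profile and Lyapunov exponent

Let $s=\sqrt W\tau$. By (D4), (D7) and (D8), $y$ satisfies the equation and initial conditions (11) up to uniform errors $o(1)$. The right side of (11) is Lipschitz, so $y\to Y$ locally uniformly.

The first integral of (11) is

$$
Y'^2=\frac2\rho\int_Y^1(1-x^\rho)\,dx-\beta(1-Y)^2 .
$$

The first term divided by $(1-Y)^2$ increases strictly with $Y$, starting from $2/(\rho+1)\ge\beta$. Also, either $Y'(0)>0$ or $Y''(0)>0$. So $Y$ increases from $0$ to $1$. Since $y$ is monotone and at most $1$, the convergence is uniform.

Let $\psi$ be the eigenfunction of Theorem 2, and normalize $\chi=L\cdot\psi$ by $\chi(0)=\max\chi=1$. The equation $\psi=K_{z_0}*M\psi$ and the bound $M\le M(0)$ give $z_0^2\le r(M(0))$. Thus

$$
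-\epsilon'\le E_0<1-r(M^\infty),
$$

and $E_0=O(W)$. It follows that $(1-\partial_\tau^2-M(0))\psi=O(W)$, and as before $\Pi\psi=O(W)$.

Pair the eigenvalue equation with $L$ and use (D7). Along subsequences, $E_0/W$ converges to some $e$, and $\chi$ converges locally in $C^1$ to a bounded nonnegative solution of

$$
-\chi''+[Y(|s|)^{\rho-1}-\beta]\chi=e\chi,\qquad\chi(0)=1 .
$$

If $e\ge1-\beta$, then $\chi$ would be concave, nonnegative and nonconstant on $\mathbb R$, which is impossible. So $e<1-\beta$, and $\chi$ decays. It is therefore the ground state of (12), and $e=e_0$. By (9), $\lambda_L/W\to-e_0/2$.

On $s>0$, the operator (12) annihilates $Y'$. Green's identity gives

$$
e_0\int_0^\infty\chi\,Y'\,ds=-\chi(0)Y''(0)=\frac1\rho-\beta ,
$$

which determines the sign of $e_0$. This proves (b) and (c).

### 5. Existence near the critical point

Let $D\ne0$. Let $\varrho$ be $|D|^{2/3}$ plus the distance of the parameters from their critical values. Consider the pairs $(p,c)$ with $|p-p^*|\le\varrho$, where each $c_k(\tau)$ is a nonnegative, 1-Lipschitz covariance function with $c_k(0)=1$.

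For such a pair, put $X=K*GF(\Delta^0c)+DK$. Let $\Psi$ be $\Phi(p)$ with its first $P$ components replaced by $\Delta^0-X(0)$. Map $c$ to $X/X(0)$, and map $p$ to the point of the ball nearest to $p-J^{-1}\Psi$.

Since $|X'|\le X\le X(0)$, this is a continuous map of a compact convex set into itself. It has a fixed point. There $\Delta=\Delta^0c$ solves (3) with row $k$ of $G$, and $D_k$, multiplied by $t_k=\Delta_k^0/X_k(0)$. By Appendix A this solution is relaxing. We show that $\Psi=0$ when $\varrho$ is small.

As $\varrho\to0$, the bound $X(0)\le GF(\Delta^0)+D/2$ gives $\liminf t_k\ge1$. So the inequality (D2) holds, and $Q\to0$. The bound $X(0)\ge GF(\Delta^\infty)$ then gives $t_k\to1$.

Step 3 now applies to the modified coefficients. It gives (D8) and $tGF(\Delta^0)-\Delta^0=o(Q)$. Hence

$$
\Psi=\Phi(p)+o(Q)=J(p-p^*)+o(\varrho+Q).
$$

It follows that $t-1$, and therefore $\epsilon'$, is $O(\varrho)+o(Q)$. Since $W\ge\gamma Q$, Eq. (D8) yields $Q\le C(\varrho+|D|^2/Q^2)$. Thus $Q=O(\varrho)$.

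Consequently $p-J^{-1}\Psi=p^*+o(\varrho)$ lies inside the ball. The fixed point condition then reads $\Psi=0$. So $t=1$, and we have a stationary state.

For $D=0$ and $\epsilon>0$, take a limit of these states as $D\to0$. The only fixed point in the ball is $p^*$, which has $\Lambda>1$. By Theorem 3(a) the limit is relaxing. ∎

## Appendix E: Exact Lyapunov amplitudes

Let $D=0$ and use the variable $t=\sqrt\epsilon\,\tau$. The profile obeys

$$
\dot Y^2=\frac{\rho-1}{\rho}\,Y-Y^2+\frac1\rho\,Y^{\rho+1}.
$$

Then $\lambda_L\simeq-\tilde e\,\epsilon/2$, where $\tilde e$ is the lowest eigenvalue of $-\partial_t^2-1+\frac{\rho+1}2Y^{\rho-1}$. In two cases this is a Pöschl–Teller problem, as it is for odd transfer functions [1,4].

*Smooth thresholds ($\rho=2$).* Here $Y=\tanh^2(t/\sqrt8)$, and the potential is $\frac12-\frac32\operatorname{sech}^2(t/\sqrt8)$. The positive function $\operatorname{sech}^3(t/\sqrt8)$ is an eigenfunction, with $\tilde e=-5/8$.

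*Threshold-linear transfer function ($\rho=3/2$).* Here $\sqrt Y=1-\frac32\operatorname{sech}^2x$, where $x=x_0+|t|/4$ and $\tanh x_0=1/\sqrt3$. With $\tilde e=(4-\kappa^2)/16$, the eigenvalue problem for even states is

$$
-\chi''-30\operatorname{sech}^2\!x\;\chi=-\kappa^2\chi\quad(x>x_0),\qquad\chi'(x_0)=0 .
$$

Put $v=\tanh x$. Applying the ladder operators $-\partial_x+jv$, for $j=1,2,\dots$, to $e^{-\kappa x}$ produces functions $e^{-\kappa x}P_j$ with

$$
P_0=1,\qquad P_1=\kappa+v,\qquad P_{j+1}=(2j+1)\,vP_j+(\kappa^2-j^2)P_{j-1}.
$$

The decaying solution is $\chi=e^{-\kappa x}P_5$. Its derivative is $-e^{-\kappa x}[5vP_5+(\kappa^2-25)P_4]$. At $v=1/\sqrt3$,

$$
P_4=\kappa^4+10v\kappa^3+5\kappa^2-20v\kappa-\tfrac{28}3,
$$

$$
P_5=\kappa^5+15v\kappa^4+15\kappa^3-55v\kappa^2-76\kappa-20v .
$$

The boundary condition $5vP_5+(\kappa^2-25)P_4=0$ is Eq. (15), and the ground state corresponds to its largest root. This proves (14).

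## References

1. H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).
2. J. Kadmon and H. Sompolinsky, Phys. Rev. X **5**, 041030 (2015); arXiv:1508.06486.
3. O. Harish and D. Hansel, PLoS Comput. Biol. **11**, e1004266 (2015).
4. A. Crisanti and H. Sompolinsky, Phys. Rev. E **98**, 062120 (2018).
5. J. Schuecker, S. Goedeke, and M. Helias, Phys. Rev. X **8**, 041029 (2018).
6. G. Mato, F. Rigatuso, and G. Torroba, arXiv:2610.31575 (2026).
7. A. Yadav, V. Shaidurov, and J. Kadmon, arXiv:2606.08805 (2026).
8. D. G. Clark, arXiv:2610.12426 (2026); H. A. Wang and W. P. Dai, arXiv:2610.14922 (2026).
9. J. Aljadeff, M. Stern, and T. Sharpee, Phys. Rev. Lett. **114**, 088101 (2015).
10. F. Mastrogiuseppe and S. Ostojic, PLoS Comput. Biol. **13**, e1005498 (2017).
11. C. Martorell, R. Calvo, A. Annibale, and M. A. Muñoz, arXiv:2605.14916 (2026).
12. S. P. Muscinelli, W. Gerstner, and T. Schwalger, PLoS Comput. Biol. **15**, e1007122 (2019).
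13. R. D. Nussbaum, in *Fixed Point Theory*, Lecture Notes in Mathematics **886** (Springer, 1981), p. 309.
14. K. de Leeuw and Y. Katznelson, Israel J. Math. **8**, 213 (1970).
15. B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979); J. Busca and B. Sirakov, J. Differential Equations **163**, 41 (2000).
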